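\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A homotopy operator for submersions, averaging, and the Van Est theorem for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Crainic's Van Est theorem for proper actions of Lie groupoids.\\
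The first section describes the two complexes to be compared.\\
The second constructs a homotopy operator for the fiberwise De Rham complex of any submersion with homologically $n$-connected fibers, by integrating over $n+1$ singular chains whose coefficients are forms.\\
The third deduces the theorem by averaging. As an application we obtain the comparison between differentiable and algebroid cohomology, with the explicit map of Weinstein and Xu.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let a Lie groupoid $G$ act properly on a manifold $P$, with a submersion $\pi$ as moment map, and let $E$ be a representation of $G$. Extending Van Est's work on Lie groups \cite{vE}, Crainic \cite[Theorem 3]{Cr} constructed a multiplicative map
\[ \Phi_P: H^*_d(G;E)\rmap H^*_G(\F(\pi);E) \]
from differentiable cohomology to the cohomology of invariant forms along the fibers of $\pi$. He proved that, if these fibers are homologically $n$-connected, then $\Phi_P$ is bijective in degrees $\leq n$ and injective in degree $n+1$. For $P=G$ the target is the cohomology of the Lie algebroid, and $\Phi_P$ is the differentiation map of Weinstein and Xu \cite{WX}; this is \cite[Theorem 4]{Cr}.

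The proofs known to us use a double complex and have three parts. Exactness in one direction is a vanishing theorem for proper groupoids. Exactness in the other direction says that a closed fiberwise form has a fiberwise primitive which is smooth on the total space. This is the hard part, since $\pi$ need not be a fiber bundle and its fibers need not be of finite type. Crainic obtains it from a sheaf-theoretic criterion of Bernstein and Lunts \cite{BL}. Meinrenken \cite{Me} recently gave a direct proof, adapting Buchdahl \cite{Bu}. It uses fiberwise good covers, Poincar\'e duality, a K\"unneth formula, and the successive correction of primitives along an exhaustion. Finally, the map produced by the double complex must be identified with that of Weinstein and Xu, either by a long computation \cite{Cr} or by the perturbation lemma \cite{LM,MS}.

We prove both theorems, in their original generality, without this double complex and without any of the tools just listed for the last two parts. From the literature we need De Rham's theorem for a single manifold and, only in order to read the formula of Weinstein and Xu, the fact that cocycles can be normalized. Here is an outline.

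\medskip
{\it A homotopy operator:} Instead of solving $d\eta=\omega$ for forms, we solve $\partial\sigma'=\sigma$ for families of singular chains in the fibers, parametrized by $P$. This problem is much easier. It is linear over $C^\infty(P)$, so local solutions are glued by a partition of unity on $P$. Locally it involves only the germ of $\pi$ along one fiber, and this germ is a product. Solving it $n+1$ times and applying Stokes' formula gives an operator $s$ with $ds+sd=1$ up to degree $n$ (Theorem \ref{homotopy}). This is the main new step. The recursion is patterned on Weil's proof of De Rham's theorem \cite{We} and on the method of acyclic models \cite{EM}. Integration over families of simplices or cubes is also the classical way to invert the Van Est map when a contraction of the fibers is available \cite{Du,MS}.

\medskip
{\it Averaging:} Because $s$ is a linear operator, and not just an existence statement for primitives, the maps built from it can be averaged over $G$. The usual induction for comparing two resolutions then applies (Proposition \ref{comparison}). This one proposition gives the Van Est map, its uniqueness, its multiplicativity and its inverse (Theorem \ref{vanest}). For Lie groups the approach by resolutions is due to Hochschild and Mostow \cite{HM}; see \cite{Hu} for relative homological algebra over Lie groupoids. The averaging uses a cut-off function, as in \cite{Tu} and \cite[Proposition 1]{Cr}.

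\medskip
{\it Algebroid cohomology:} By uniqueness, any equivariant chain map which fixes the constants induces $\Phi_P$. For $P=G$ we take the familiar map from Alexander--Spanier cochains to forms (see \cite{CM,PPT}), and the formula of Weinstein and Xu follows from the chain rule (Theorem \ref{algebroid}).

\section{Differentiable cochains and invariant forms}

In this section we write the two sides of the Van Est map as the invariants of two complexes on which the groupoid acts.

\medskip
{\bf Conventions:} All manifolds, including spaces of arrows, are Hausdorff and second countable. Vector bundles may be real or complex. A manifold is {\it homologically $n$-connected} if it is non-empty and connected, and its De Rham cohomology vanishes in degrees $1,\ldots,n$.

\subsection{Modules and operators}

Let $G$ be a Lie groupoid over $M$, with source $\alpha$ and target $\beta$. We write $g:y\to x$ if $\alpha(g)=y$ and $\beta(g)=x$. A {\it $G$-space} is a manifold $X$ with a right action of $G$ whose moment map $X\to M$ is a submersion. An arrow $g:y\to x$ thus gives a diffeomorphism of fibers $X_x\to X_y$, $q\mapsto qg$. The $G$-space is {\it proper} if $(q,g)\mapsto(qg,q)$ is a proper map into $X\times X$.

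An equivariant vector bundle over $X$ determines the spaces $V_x$ of its smooth sections over $X_x$, and isomorphisms
\[ g:V_y\rmap V_x,\qquad (gv)(q)=v(qg)g^{-1}. \]
We call this collection $V$ a {\it module}, and a {\it proper module} if $X$ is proper. We denote by $V^G$ the space of invariant smooth sections over the whole of $X$. For example, a representation $E$ of $G$ is a module with $X=M$.

\begin{defin}\rm
A {\it smooth family} in $V$ consists of a manifold $Z$, a smooth map $z\mapsto x(z)\in M$, and elements $v_z\in V_{x(z)}$ such that $v_z(q)$ is smooth in $(z,q)\in Z\times_MX$. An {\it operator} $T:V\to W$ is a collection of linear maps $T_x:V_x\to W_x$ taking smooth families to smooth families. It is {\it equivariant} if $gT_y=T_xg$ for all $g:y\to x$.
\end{defin}

Taking $Z=M$, we see that an equivariant operator maps $V^G$ to $W^G$.

\begin{defin}\rm
A {\it complex} is a sequence $C^{-1}\to C^0\to C^1\to\cdots$ of modules and equivariant operators $d$ with $d^2=0$. It is {\it split up to degree $n$} if there are operators $s:C^{k+1}\to C^k$, for $-1\leq k\leq n$, such that
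\[ ds+sd=1\quad\text{on } C^k,\qquad -1\leq k\leq n. \]
On $C^{-1}$ this means $sd=1$. The operators $s$ need not be equivariant.
\end{defin}

When we take the cohomology of the invariants $(C^*)^G$, the term of degree $-1$ is left out.

\subsection{The two complexes}

Fix a representation $E$. Both complexes have $E$ in degree $-1$, and in both the first differential is the inclusion of the constant functions.

\medskip
{\bf Cochains.} Put $G_x=\alpha^{-1}(x)$ and, for $k\geq0$,
\[ A^k(E)_x=C^\infty(G_x^{k+1})\otimes E_x,\qquad
(\delta f)(a_0,\ldots,a_{k+1})=\sum_i(-1)^if(a_0,\ldots,\widehat{a_i},\ldots,a_{k+1}). \]
The underlying $G$-space consists of the tuples $a=(a_0,\ldots,a_k)$ of arrows with a common source, and $G$ acts by right multiplication. It is proper: the formula $g=a_0^{-1}(a_0g)$ shows that $(a,g)\mapsto(ag,a)$ is a closed embedding. The complex $A(E)$ is split in all degrees, by
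\[ (sf)(a_0,\ldots,a_{k-1})=f(1_x,a_0,\ldots,a_{k-1}). \]
A differentiable cochain $c\in C^k_d(G;E)$ is a smooth function of $k$ composable arrows, with $c(g_1,\ldots,g_k)\in E_{\beta(g_1)}$. The usual passage to homogeneous cochains,
\begin{equation}\label{homog}
f(a_0,\ldots,a_k)=a_0^{-1}\,c(a_0a_1^{-1},\ldots,a_{k-1}a_k^{-1}),
\end{equation}
identifies the complex $C^*_d(G;E)$ with $A^*(E)^G$. Its cohomology is $H^*_d(G;E)$. The cup product becomes
\[ (f\cup f')(a_0,\ldots,a_{k+l})=f(a_0,\ldots,a_k)\otimes f'(a_k,\ldots,a_{k+l}). \]

{\bf Forms.} Let $P$ be a $G$-space with moment map $\pi$, and let $\F(\pi)=\ker d\pi$. For $k\geq0$, the bundle $\Lambda^k\F(\pi)^*\otimes\pi^*E$ over $P$ defines the module
\[ \Omega^k(E)_x=\Omega^k(P_x)\otimes E_x, \]
which is proper if $P$ is. The differential is the exterior derivative $d$ of the fibers, and the product is the wedge product. By definition, $H^*_G(\F(\pi);E)$ is the cohomology of $\Omega^*(E)^G$.

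\section{A homotopy operator for submersions}

The groupoid plays no role in this section: $\pi:P\to M$ is any submersion, and $E$ is any vector bundle over $M$. We prove the following.

\begin{st}\label{homotopy}
If the fibers of $\pi$ are homologically $n$-connected, then $\Omega(E)$ is split up to degree $n$.
\end{st}

\subsection{Chains with forms as coefficients}

A {\it local $m$-simplex} is a smooth map
\[ \tau:U\times\Delta^m\rmap P,\qquad \pi(\tau(q,t))=\pi(q), \]
where $U\subset P$ is open. It assigns to each $q\in U$ a singular simplex in the fiber through $q$. Two local simplices have the same germ at $p$ if they agree for all $q$ near $p$. Let $S_m(p)$ be the real vector space with these germs as a basis, and put $S_{-1}(p)=\R$. The alternating sum of faces $\partial$, with $\partial\tau=1$ when $m=0$, makes $S_*(p)$ a chain complex.

Let $\Omega^j(p)$ be the space of germs at $p$ of smooth sections of $\Lambda^j\F(\pi)^*$. We define $\Sc^j_m$ as the space of all collections
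\[ \sigma=(\sigma_p)_{p\in P},\qquad \sigma_p\in\Omega^j(p)\otimes_\R S_m(p), \]
which, near each point of $P$, are the germs of a single finite sum $\sum_i\eta_i\otimes\tau_i$. There are two commuting differentials,
\[ d(\eta\otimes\tau)=d\eta\otimes\tau,\qquad \partial(\eta\otimes\tau)=\eta\otimes\partial\tau . \]
Functions on $P$ act by multiplying $\eta$, so $\partial$ is $C^\infty(P)$-linear.

\begin{lem}\label{filling}
Assume that the fibers of $\pi$ are homologically $n$-connected, and let $0\leq m\leq n$. If $\sigma\in\Sc^j_m$ and $\partial\sigma=0$, then $\sigma=\partial\sigma'$ for some $\sigma'\in\Sc^j_{m+1}$.
\end{lem}

\begin{pf}
Fix $p\in P$, and put $x=\pi(p)$ and $F=P_x$. Choose coordinates $u_1,\ldots,u_r$ on $M$ centered at $x$, and lift the coordinate vector fields to $P$. Starting on $F$, follow their flows in turn, for times $u_1,\ldots,u_r$. This gives a diffeomorphism over $M$ from a neighborhood of $\{x\}\times F$ in $M\times F$ onto a neighborhood of $F$ in $P$; its inverse is obtained by flowing back. Since $\Delta^m$ is compact, germs at $p$ of local simplices are thereby identified with germs at $p$ of arbitrary smooth maps $\tau:U\times\Delta^m\to F$.

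Take for $U$ a coordinate ball with center $p=0$. The maps that are independent of $q\in U$ span a subcomplex of $S_*(p)$, namely the augmented complex of smooth singular chains of $F$. Evaluation at $q=0$ is a retraction onto this subcomplex. The homotopies $\tau(uq,t)$, $0\leq u\leq1$, cut into simplices by the standard subdivision of $[0,1]\times\Delta^m$, give a chain homotopy between this retraction and the identity. Hence $S_*(p)$ computes the reduced smooth singular homology of $F$ with real coefficients. By De Rham's theorem this homology vanishes in degrees $\leq n$.

It follows that $\Omega^j(p)\otimes_\R S_*(p)$ is exact in degrees $\leq n$. So $\sigma=\partial\sigma'$ has a solution at $p$, and a finite sum representing it is a solution on a neighborhood of $p$. As $\partial$ is $C^\infty(P)$-linear, a partition of unity on $P$ glues these local solutions.
\end{pf}

\subsection{The operator}

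For $\omega\in\Omega^k(P_x)\otimes E_x$ and a local $m$-simplex $\tau$ we define, on $U\cap P_x$,
\[ \langle\eta\otimes\tau,\omega\rangle=\eta\wedge\int_{\Delta^m}\tau^*\omega . \]
Here $\tau$ is restricted to $(U\cap P_x)\times\Delta^m$, and in the fiber integral the differentials $dt_i$ are written first. This expression is bilinear in $(\eta,\tau)$, and its germ at $p$ depends only on their germs. Hence each $\sigma\in\Sc^j_m$ defines maps $\langle\sigma,\cdot\,\rangle:\Omega^k(E)_x\to\Omega^{k+j-m}(E)_x$, which are zero if $k<m$. They form an operator, because locally they are finite sums of integrals, over a compact simplex, of expressions that are smooth in all parameters.

Stokes' formula reads $\int_{\Delta^m}d\theta=\int_{\partial\Delta^m}\theta+(-1)^md\int_{\Delta^m}\theta$. Together with the Leibniz rule it gives, for $m\geq1$,
\begin{equation}\label{stokes}
d\langle\sigma,\omega\rangle+\langle\sigma,d\omega\rangle=\langle\partial\sigma+d\sigma,\omega\rangle,\qquad \sigma\in\Sc^{m-1}_m .
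\end{equation}

\begin{pf}[Proof of Theorem \ref{homotopy}]
Choose local sections $o_i$ of $\pi$ whose domains cover $M$, and a subordinate partition of unity $\rho_i$ on $M$. The maps $\id_P$ and $o_i\pi$ are local $0$-simplices, and we put
\[ \sigma_0=1\otimes\id_P-\sum_i(\rho_i\circ\pi)\otimes o_i\pi\ \in\Sc^0_0 . \]
Then $\partial\sigma_0=0$. Also $d\sigma_0=0$, since the coefficients are constant on the fibers. By Lemma \ref{filling} we can choose, one after the other, $\sigma_m\in\Sc^{m-1}_m$ for $1\leq m\leq n+1$ with
\[ \partial\sigma_1=\sigma_0,\qquad \partial\sigma_{m+1}=-d\sigma_m\quad(1\leq m\leq n). \]
Indeed, at each step $\partial d\sigma_m=d\partial\sigma_m=0$, because $\partial\sigma_m$ is $\sigma_0$ or $-d\sigma_{m-1}$. Define
\[ s\omega=\sum_{m=1}^{n+1}\langle\sigma_m,\omega\rangle\quad(\deg\omega\geq1),\qquad
s\omega=\sum_i\rho_i(x)\,\omega(o_i(x))\in E_x\quad(\deg\omega=0). \]
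Sum (\ref{stokes}) over $\sigma=\sigma_1,\ldots,\sigma_{n+1}$. The right hand side telescopes to
\[ \langle\sigma_0,\omega\rangle+\langle d\sigma_{n+1},\omega\rangle . \]
If $\deg\omega\leq n$, the second term vanishes, since it involves only $(n+1)$-simplices. The maps $o_i\pi$ are constant on $P_x$, so the first term is $\omega$ in positive degrees, and is $\omega$ minus the constant $s\omega$ in degree zero. In both cases we obtain $ds\omega+sd\omega=\omega$. On $E$, clearly $sd=1$.
\end{pf}

\section{The Van Est theorem}

We now bring in the action of $G$. Averaging turns the splittings found above into equivariant operators, and these give the theorem.

\subsection{Averaging}

\begin{lem}\label{averaging}
Let $W$ be a proper module. To each operator $T:V\to W$ one can assign an equivariant operator $\Av(T):V\to W$ so that $\Av(T)=T$ if $T$ is equivariant, and $\Av(TL)=\Av(T)L$ if $L:V'\to V$ is equivariant.
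\end{lem}

\begin{pf}
Let $X$ be the $G$-space underlying $W$. Choose a positive density on $\ker d\beta$ along the units. Its left translates are smooth, left invariant densities $dg$ on the fibers of $\beta$. We need a cut-off function, that is, a smooth $\chi\geq0$ on $X$ such that
\begin{itemize}
\item[(a)] $\{(q,g):q\in K,\ qg\in\supp\chi\}$ is compact for each compact $K\subset X$;
\item[(b)] $\int\chi(qg)\,dg=1$ for each $q\in X$.
\end{itemize}
We recall its construction. Exhaust $X$ by compact sets $K_j\subset\operatorname{int}K_{j+1}$, empty for $j\leq0$. The sets $(\operatorname{int}K_j)G$ are open, and by properness the sets $K_jG$ are closed. Choose $\chi_j\geq0$ with compact support disjoint from $K_{j-2}G$, and positive on the compact set $K_j\setminus(\operatorname{int}K_{j-1})G$. Only finitely many of the supports meet a given $K_mG$, so $\chi=\sum\chi_j$ is smooth and, by properness, satisfies (a). It is positive at some point of each orbit, as one sees from the first $K_j$ that the orbit meets. Dividing $\chi$ by the positive invariant function $\int\chi(qg)\,dg$ gives (b).

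For $g:y\to x$ put $T^g=gT_yg^{-1}:V_x\to W_x$, and define
\[ (\Av(T)v)(q)=\int_{\beta^{-1}(x)}\chi(qg)\,(T^gv)(q)\,dg,\qquad v\in V_x,\ q\in X_x . \]
The integrand takes values in one finite dimensional vector space. If $v_z$ is a smooth family, then so are $g^{-1}v_z$ and $T^gv_z$, with parameters $(z,g)$. By (a), $\Av(T)$ is therefore an operator. It is equivariant because $g'T^g=T^{g'g}g'$ and $dg$ is left invariant. If $T$ is equivariant then $T^g=T_x$, and (b) gives $\Av(T)=T$. If $L$ is equivariant then $(TL)^g=T^gL_x$.
\end{pf}

A {\it chain map up to degree $m$} between two complexes $C$ and $D$ is a sequence of equivariant operators $T_k:C^k\to D^k$, $-1\leq k\leq m$, with $T_kd=dT_{k-1}$ for $0\leq k\leq m$.

\begin{prop}\label{comparison}
Let $C$ be split up to degree $n$, where $0\leq n\leq\infty$, and let $D^k$ be proper for all $k\geq0$.
\begin{itemize}
\item[(i)] Each equivariant operator $T_{-1}:C^{-1}\to D^{-1}$ extends to a chain map up to degree $n+1$.
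\item[(ii)] If $T$ is a chain map up to degree $n$ and $T_{-1}=0$, there are equivariant operators $h_k:C^k\to D^{k-1}$, $0\leq k\leq n+1$, with $h_0=0$ and $T_k=dh_k+h_{k+1}d$ for $0\leq k\leq n$.
\end{itemize}
\end{prop}

\begin{pf}
Let $-1\leq k\leq n$, and let $N$ be an equivariant operator from $C^k$ to a proper module, with $Nd=0$ on $C^{k-1}$ (no condition if $k=-1$). Then $Nsd=N$, and so
\[ \Av(Ns)\,d=\Av(Nsd)=\Av(N)=N . \]
Both parts now follow by induction on $k$. For (i), take $N=dT_k$ and put $T_{k+1}=\Av(Ns)$; here $Nd=ddT_{k-1}=0$ if $k\geq0$. For (ii), take $N=T_k-dh_k$ and put $h_{k+1}=\Av(Ns)$. Here $Nd=dT_{-1}=0$ if $k=0$, and $Nd=d(T_{k-1}-h_kd)=ddh_{k-1}=0$ if $k\geq1$.
\end{pf}

\subsection{Proper actions}

\begin{st}[{Crainic \cite[Theorem 3]{Cr}}]\label{vanest}
Let $P$ be a proper $G$-space, with moment map the submersion $\pi$. There are maps
\[ \Phi_P:H^*_d(G;E)\rmap H^*_G(\F(\pi);E), \]
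one for each representation $E$, which are compatible with products. If the fibers of $\pi$ are homologically $n$-connected, then $\Phi_P$ is bijective in degrees $\leq n$ and injective in degree $n+1$. For contractible fibers it is therefore bijective in every degree.
\end{st}

\begin{pf}
{\it The map.} The complex $A(\R)$ is split in all degrees. By Proposition \ref{comparison}(i), the identity in degree $-1$ extends to a chain map $\Phi:A(\R)\to\Omega(\R)$. Tensoring with the identity of $E_x$ gives chain maps $\Phi:A(E)\to\Omega(E)$; these are operators since $E$ is locally trivial. We let $\Phi_P$ be the map induced on the cohomology of invariants. By Proposition \ref{comparison}(ii), {\it every} chain map $A(E)\to\Omega(E)$ which is the identity in degree $-1$ induces $\Phi_P$.

\smallskip
{\it Products.} Fix a cocycle $b\in A^l(E')^G$. For $k\geq0$ put $D^k=\Omega^{k+l}(E\otimes E')$, and define
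\[ T:A^k(E)\rmap D^k,\qquad Tf=\Phi(f\cup b)-\Phi f\wedge\Phi b . \]
These operators are equivariant, and $T\delta=dT$ because $b$ is a cocycle. If $f$ is a constant $e\in E_x$, then $Tf=e\otimes\Phi b-e\otimes\Phi b=0$. So, with $D^{-1}=0$, Proposition \ref{comparison}(ii) applies to $T$. It shows that $T$ takes invariant cocycles to coboundaries of invariant forms, as required.

\smallskip
{\it The inverse.} Assume that the fibers are homologically $n$-connected. By Theorem \ref{homotopy} and Proposition \ref{comparison}(i), the identity of $E$ extends to a chain map $I:\Omega(E)\to A(E)$ up to degree $n+1$. Both $1-I\Phi$ and $1-\Phi I$ vanish in degree $-1$. Since $A(E)$ is split up to degree $n+1$ and $\Omega(E)$ up to degree $n$, Proposition \ref{comparison}(ii) gives equivariant operators $h'$ and $h$, zero in degree $0$, with
\begin{align}
1-I\Phi&=\delta h'+h'\delta &&\text{in degrees }\leq n+1, \label{left}\\
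1-\Phi I&=dh+hd &&\text{in degrees }\leq n. \label{right}
\end{align}
If $f$ is an invariant cocycle of degree $\leq n+1$ and $\Phi f=d\eta$ with $\eta$ invariant, then (\ref{left}) gives $f=\delta(I\eta+h'f)$. (In degree $0$, read $\eta=0$.) This proves injectivity. If $\omega$ is a closed invariant form of degree $\leq n$, then $I\omega$ is an invariant cocycle, and (\ref{right}) gives $\omega=\Phi I\omega+dh\omega$. This proves surjectivity.
\end{pf}

Since the operators act on each fiber separately, they also determine the image in the next degree (compare \cite[Corollary 2]{Cr}).

\begin{cor}
If the fibers of $\pi$ are homologically $n$-connected, a class of degree $n+1$ lies in the image of $\Phi_P$ if and only if its restriction to each fiber is zero.
\end{cor}

\begin{pf}
A cocycle $f$ satisfies $\Phi f=\Phi\delta sf=d\Phi sf$ on each fiber. Conversely, let $\omega$ be invariant, with $\omega_x=d\eta_x$ for each $x$; no regularity in $x$ is needed. Then $\delta I\omega_x=\delta\delta I\eta_x=0$. Applying (\ref{right}) to $\eta_x$ and then taking $d$, we get $\omega_x=\Phi I\omega_x+dh\omega_x$. Thus $[\omega]=\Phi_P[I\omega]$.
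\end{pf}

\begin{rmk}{\bf (the original definition of $\Phi_P$)} \rm
Our map is the one of \cite{Cr}, up to sign conventions. Let $D^{k,l}_x$ consist of the $E_x$-valued $l$-forms on $P_x$ that depend smoothly on a point of $G_x^{k+1}$. These are proper modules, and their invariants form the double complex of \cite{Cr}. Let $\epsilon$ and $\eta$ be the inclusions of $A(E)$ and $\Omega(E)$ into the total complex, augmented by $E$. In \cite{Cr} the Van Est map is defined in cohomology as $\eta^{-1}\epsilon$. Proposition \ref{comparison}(ii), applied to $\epsilon-\eta\Phi$, shows that this is $\Phi_P$.
\end{rmk}

\subsection{Application: algebroid cohomology}

Let $\g$ be the Lie algebroid of $G$. A section $\xi$ of $\g$ extends to a right invariant vector field $\tilde\xi$ tangent to the fibers $G_x$. For $c\in C^k_d(G;E)$ put
\[ (R_\xi c)(g_2,\ldots,g_k)=\frac{d}{dt}\Big|_{t=0}\gamma(t)^{-1}c(\gamma(t),g_2,\ldots,g_k), \]
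where $\gamma$ is the integral curve of $\tilde\xi$ through the unit at $\beta(g_2)$. (For $k=1$, the argument is a point of $M$ and we use the unit at that point.) The formula of Weinstein and Xu is
\begin{equation}\label{WX}
\mathrm{VE}(c)(\xi_1,\ldots,\xi_k)=\sum_{w\in\mathfrak S_k}\operatorname{sign}(w)\,R_{\xi_{w(k)}}\cdots R_{\xi_{w(1)}}c .
\end{equation}
It has to be applied to {\it normalized} cochains, those which vanish when some $g_i$ is a unit. For other cochains it need not be $C^\infty(M)$-multilinear, as $c(g_1,g_2)=u(\beta(g_1))$ with $u\in C^\infty(M)$ shows. This is no restriction: for any cosimplicial vector space, the inclusion of the normalized subcomplex is an isomorphism in cohomology \cite[Theorem 8.3.8]{Wb}.

\begin{st}[{Crainic \cite[Theorem 4]{Cr}}]\label{algebroid}
Formula (\ref{WX}) induces maps $H^k_d(G;E)\to H^k(\g;E)$, which are compatible with products. If the $\alpha$-fibers of $G$ are homologically $n$-connected, these maps are bijective for $k\leq n$ and injective for $k=n+1$.
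\end{st}

\begin{pf}
Take for $P$ the proper $G$-space $G$, with $\pi=\alpha$. Restriction to the units identifies $\Omega^*(E)^G$ with the algebroid complex $C^*(\g;E)$, as one sees by evaluating Koszul's formula for $d$ on right invariant vector fields. By Theorem \ref{vanest} it suffices to show that (\ref{WX}) induces $(-1)^k\Phi_P$ in degree $k$, since this sign respects products.

Let $d_i$ be the exterior derivative in the variable $a_i$ of $G_x^{k+1}$, and let $\iota:G_x\to G_x^{k+1}$ be the diagonal. Define equivariant operators
\[ \lambda:A^k(E)\rmap\Omega^k(E),\qquad \lambda f=\iota^*(d_0d_1\cdots d_{k-1}f), \]
with $\lambda=\id$ for $k=0$. The $d_i$ anticommute and have square zero, and the $i$-th term of $\delta f$ is killed by $d_i$. Hence
\[ d\lambda f=(-1)^k\iota^*(d_0\cdots d_kf),\qquad \lambda\delta f=(-1)^{k+1}\iota^*(d_0\cdots d_kf). \]
So the operators $(-1)^k\lambda$, for $k\geq0$, together with the identity of $E$, form a chain map. By the first step in the proof of Theorem \ref{vanest}, it induces $\Phi_P$.

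It remains to check that $\lambda f=\mathrm{VE}(c)$ when $c$ is normalized and $f$ is given by (\ref{homog}). In this case $f$ vanishes whenever two consecutive arguments agree. Write $\xi^{(i)}$ for $\tilde\xi$ acting on the variable $a_i$. Under (\ref{homog}), the operation $R_\xi$ becomes
\[ (R_\xi f)(a_1,\ldots,a_k)=(\xi^{(0)}f)(a_1,a_1,a_2,\ldots,a_k). \]
We claim that
\[ (R_{\xi_j}\cdots R_{\xi_1}f)(a_j,\ldots,a_k)
=(\xi_1^{(0)}\cdots\xi_j^{(j-1)}f)(\underbrace{a_j,\ldots,a_j}_{j+1},a_{j+1},\ldots,a_k). \]
To pass from $j$ to $j+1$, we differentiate in $a_j$ and set $a_j=a_{j+1}$. The chain rule gives one term $\xi_{j+1}^{(i)}$ for each $i\leq j$. The terms with $i<j$ vanish, because the variables in positions $j$ and $j+1$ are equal and have not been differentiated. This proves the claim. Taking $j=k$ and antisymmetrizing in $\xi_1,\ldots,\xi_k$, we obtain $\mathrm{VE}(c)=\lambda f$.
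\end{pf}

\begin{rmk}\rm
Theorem \ref{algebroid} needs no cut-off function. All the proper modules in its proof live on tuples $(a_0,\ldots,a_k)$ of arrows, and for these the integral in Lemma \ref{averaging} can be replaced by the value of $(T^gv)(a_0,\ldots,a_k)$ at $g=a_0^{-1}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BL} J. Bernstein and V. Lunts, {\it Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{Bu} N. Buchdahl, On the relative de Rham sequence, {\it Proc. Amer. Math. Soc.} 87 (1983), 363--366.

\bibitem{CM} A. Connes and H. Moscovici, Cyclic cohomology, the Novikov conjecture and hyperbolic groups, {\it Topology} 29 (1990), 345--388.

\bibitem{Cr} M. Crainic, Differentiable and algebroid cohomology, Van Est isomorphisms, and characteristic classes, {\it Comment. Math. Helv.} 78 (2003), 681--721; arXiv:math/0008064.

\bibitem{Du} J. L. Dupont, Simplicial de Rham cohomology and characteristic classes of flat bundles, {\it Topology} 15 (1976), 233--245.

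\bibitem{EM} S. Eilenberg and S. Mac Lane, Acyclic models, {\it Amer. J. Math.} 75 (1953), 189--199.

\bibitem{vE} W. T. van Est, Group cohomology and Lie algebra cohomology in Lie groups I, II, {\it Indag. Math.} 15 (1953), 484--504.

\bibitem{HM} G. Hochschild and G. D. Mostow, Cohomology of Lie groups, {\it Illinois J. Math.} 6 (1962), 367--401.

\bibitem{Hu} J. Huebschmann, Equivariant cohomology over Lie groupoids and Lie--Rinehart algebras, arXiv:0907.5482.

\bibitem{LM} D. Li-Bland and E. Meinrenken, On the Van Est homomorphism for Lie groupoids, {\it Enseign. Math.} 61 (2015), 93--137; arXiv:1403.1191.

\bibitem{Me} E. Meinrenken, A note on the cohomology of pullback Lie algebroids, {\it SIGMA} 22 (2026), 107; arXiv:2607.23859.

\bibitem{MS} E. Meinrenken and M. A. Salazar, Van Est differentiation and integration, {\it Math. Ann.} 376 (2020), 1395--1428; arXiv:1906.02080.

\bibitem{PPT} M. J. Pflaum, H. Posthuma and X. Tang, The transverse index theorem for proper cocompact actions of Lie groupoids, arXiv:1301.0479.

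\bibitem{Tu} J.-L. Tu, La conjecture de Novikov pour les feuilletages hyperboliques, {\it K-Theory} 16 (1999), 129--184.

\bibitem{Wb} C. A. Weibel, {\it An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{We} A. Weil, Sur les th\'eor\`emes de de Rham, {\it Comment. Math. Helv.} 26 (1952), 119--145.

\bibitem{WX} A. Weinstein and P. Xu, Extensions of symplectic groupoids and quantization, {\it J. Reine Angew. Math.} 417 (1991), 159--189.

\end{thebibliography}

\end{document}
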